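\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{properties}[theorem]{Properties}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HC}{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Chow quotients at roots of unity]{Chow quotients and projective bundle formulas at roots of unity}
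\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizondo and Lima-Filho gave formulas for the Euler-Chow series of a split projective bundle, and of a smooth $\C^*$-variety with two fixed components. We replace the Euler characteristic by the Hodge-Deligne polynomial in $u,v$, and prove a Chow quotient formula for any torus action on any projective variety. It holds at $q=uv=1$, and also at the primitive $r$-th roots of unity when a suitable automorphism normalizes the torus. At $q=-1$, iterated Chow quotients give a product formula for $W\times\Pp^n$. This computes the virtual signature and the real Euler characteristic of every Chow variety of $\Pp^n$. We then show that these bundle formulas extend to no other value $q\neq0$. The series of all iterated split projective bundles are rational only for $q=1$, and those of all products of projective spaces only for $q=\pm1$.
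\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chow varieties are singular and highly reducible, and few of their invariants are known in all degrees. The Euler characteristic is an exception, because it can be read off from the fixed points of a torus. This paper asks how much of the Hodge-Deligne polynomial $h(Y)\in\Z[u,v]$ can be obtained by similar means. Recall that $h(Y)$ gives the Euler characteristic at $(1,1)$. Its value at $(-1,1)$ is the \emph{virtual signature}, which is the usual signature when $Y$ is smooth and projective. We write $q=uv$ throughout.

Let $\cC_p(X)=\coprod_{\alpha\in\Pi_p(X)}\cC_{p,\alpha}(X)$ be the decomposition into connected components of the monoid of effective $p$-cycles on a complex projective variety $X$. We study the \emph{Hodge-Chow series}
$$
\HC_p(X)=\sum_{\alpha\in\Pi_p(X)}h\bigl(\cC_{p,\alpha}(X)\bigr)\,t^\alpha ,
$$
whose value at $u=v=1$ is the Euler-Chow series $E_p(X)$.

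\begin{example}
Hypersurfaces of a given degree form a projective space, so
$$
\HC_{n-1}(\Pp^n)=\sum_{d\ge0}\frac{q^{\binom{n+d}{n}}-1}{q-1}\,t^d .
$$
For $n\geq2$ this is not a rational function of $q$ and $t$ \cite{EK1}. It does become rational when $q$ is any root of unity, since $\binom{n+d}{n}$ is a polynomial in $d$ and is periodic modulo every positive integer. Roots of unity are therefore the natural places to look for formulas.
\end{example}

The known formulas in all dimensions and degrees concern $q=1$ and $q=0$. Lawson and Yau \cite{LY} computed $E_p(\Pp^n)$, and Elizondo \cite{E} treated toric varieties. Elizondo and Lima-Filho expressed $E_p(X)$ through the fixed locus and the Chow quotient of a $\C^*$-action in two cases: $X=\Pp(E_1\oplus E_2)$, and $X$ smooth with two fixed components \cite[Theorems 4.1 and 5.5]{EL}. Hu \cite{Hu2} determined $h(\cC_{p,d}(\Pp^n))$ modulo $q-1$ and modulo $q$. Elizondo and Kimura \cite[\S4]{EK2} gave a motivic formula for torus actions modulo $[\mathbb A^1]-1$, in terms of the quotients of a chosen stratification. For Poincar\'e series in degree two see \cite{CHM}. The cohomology is complicated in general: Chen and Hu \cite{CH} found odd cohomology, not of Tate type, in $\cC_{1,d}(\Pp^3)$ for $d\ge13$.

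Our first result removes the hypotheses on the variety and on the action, and reaches the other roots of unity. Let $\Phi_r$ be the $r$-th cyclotomic polynomial. An \emph{$r$-action} $(T,g)$ consists of an action of a torus $T$ and an automorphism $g$ of finite order which normalizes it, with $\Phi_r(g)=0$ on the characters of $T$. Any torus action is a $1$-action with $g=1$. Let $\HC_p(X,g)$ be the series formed with traces of $g$ in place of dimensions. It equals $\HC_p(X)$ when $g$ lies in a connected group acting on $X$. The closures of the $d_\alpha$-dimensional orbits of class $\alpha$ form a locally closed subset of a Chow variety, with closure $Q_\alpha$ and boundary $\partial Q_\alpha$.

\medskip
\noindent{\bf Theorem \ref{thm:cq}.} {\it For any $r$-action $(T,g)$ on a projective variety $X$, and any $p$,
$$
\HC_p(X,g)\equiv\prod_\alpha \Psi_{\alpha\sharp}\,\psi^{l_\alpha}\!\left(\frac{\HC_{p-d_\alpha}(Q_\alpha,g^{l_\alpha})}{\HC_{p-d_\alpha}(\partial Q_\alpha,g^{l_\alpha})}\right)\pmod{\Phi_r(q)} .
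$$}

\noindent The product is finite. It runs over the classes of orbit closures up to the action of $g$, and $l_\alpha$ is the length of the $g$-orbit of $\alpha$. The map $\Psi_\alpha$ comes from the trace of a family of cycles, and $\psi^l$ is the substitution $(u,v)\mapsto(u^l,v^l)$. The case $r=1$, $g=1$ is a canonical form of the formula of \cite{EK2}. It contains the two theorems of \cite{EL}, and corrects the second when finite stabilizers occur; see Examples \ref{ex:EL} and \ref{ex:quadric}. The new content lies in the cases $r\ge2$.

For $r=2$ the relevant Chow quotients of a projective space are projective spaces of about half the dimension, so the process can be repeated.

\medskip
\noindent{\bf Theorem \ref{thm:bundle}.} {\it For every projective variety $W$ and all $n,p$,
$$
\HC_p(W\times\Pp^n)\equiv\prod_{j=0}^n\prod_{i\ge0}\theta_{j,i\,\sharp}\Bigl(\HC_{p-j}(W)^{a_{n,j,i}}\cdot\bigl(\psi^2\HC_{p-j}(W)\bigr)^{b_{n,j,i}}\Bigr)\pmod{q+1}.
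$$}

\noindent Here $\theta_{j,i}(\beta)=2^i(\beta\times[\Pp^j])$. The integers $a_{n,j,i}$ and $b_{n,j,i}$ vanish for large $i$ and are given by the recursion \eqref{eq:rec}. The same proof works over $\R$. When $W$ is a point, it shows that the virtual signature of $\cC_{p,d}(\Pp^n)$ equals the Euler characteristic of its real locus, and it gives their generating function in $d$. This is a real counterpart of the Lawson-Yau formula; the quaternionic one is in \cite{Hu1}. The first cases beyond points and hypersurfaces are the following.
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|}\hline
 & p=1 & p=2 & p=3\\ \hline\hline
\Pp^3 & \frac1{(1-t)^2(1-t^2)^2} & & \\ \hline
\Pp^4 & \frac1{(1-t)^2(1-t^4)^2} & \frac{(1-t^8)^2}{(1-t)^2(1-t^2)^2(1-t^4)^5} & \\ \hline
\Pp^5 & \frac1{(1-t)^3(1-t^2)^6} & \frac1{(1-t^2)^4(1-t^4)^3} & \frac{(1-t^8)^2}{(1-t)^3(1-t^2)^6(1-t^4)^4}\\ \hline
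\end{array}
$$

One would like to have the split bundle formula of \cite{EL} at every root of unity. Our last result shows that this is impossible. A \emph{tower} is a variety obtained from a point by repeatedly projectivizing a direct sum of line bundles. A bundle formula that preserves rationality makes the series of all towers rational.

\medskip
\noindent{\bf Theorem \ref{thm:sharp}.} {\it Evaluate the series at a point $(u,v)\in\C^2$.
\begin{enumerate}
\item The series $\HC_p(X)$ is rational for all $p$ and all products of projective spaces $X$ if and only if $q\in\{0,1,-1\}$. For any other $q$, the series $\HC_2((\Pp^1)^K)$ is transcendental when $K\ge3896$.
\item Let $q\ne0$. The series $\HC_p(X)$ is rational for all $p$ and all towers $X$ if and only if $q=1$. For $q\neq1$, some tower of $\Pp^1$-bundles has a transcendental series.
\end{enumerate}}
\medskip

Several ideas are borrowed. The link between roots of unity and Weyl group elements goes back to Springer \cite{Sp}, and underlies the $\Phi_r$-tori of \cite{BM} and cyclic sieving \cite{RSW}. Equivariant weight polynomials of fibrations are studied in \cite{DL}. Infinitely many extremal classes are used to prove irrationality and transcendence of divisor series in \cite{KKT,CEY}. Realization spaces of matroids were found in Chow varieties of toric varieties by Katz and Payne \cite{KP}, and our rigid configurations are instances of von Staudt's constructions.

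Two questions remain open. We do not know whether the series of a single projective space is always rational at roots of unity of order at least three; Proposition \ref{prop:curves} settles this for curves when the order is three or four. We also leave undecided the value $q=0$ for towers.

Section \ref{sec:prelim} proves a localization lemma modulo $\Phi_r(q)$, and Section \ref{sec:series} sets up the series. Sections \ref{sec:cq}, \ref{sec:bundle} and \ref{sec:sharp} prove the three theorems. Appendix \ref{app} collects the facts on algebraic series used in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Varieties are complex, reduced and quasi-projective, and may be reducible. For an automorphism $g$ of finite order of a variety $Y$, put
$$
h(Y,g)=\sum_{k,a,b}(-1)^k\Tr\bigl(g^*\mid \mathrm{Gr}_F^a\mathrm{Gr}^W_{a+b}H^k_c(Y,\C)\bigr)u^av^b\in\C[u,v],
$$
and $h(Y)=h(Y,1)$. The following facts are standard.

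\begin{properties}\label{props}\hfill
\begin{enumerate}
\item The polynomial $h(Y,g)$ is additive over $g$-stable stratifications, and multiplicative. It therefore extends to constructible sets, and is preserved by equivariant bijections with constructible graph.
\item If $g$ permutes $Y_0,\dots,Y_{l-1}$ cyclically and $l>1$, then
$$h\bigl(\textstyle\coprod Y_i,g\bigr)=0,\qquad h\bigl(\textstyle\prod Y_i,g\bigr)=\psi^lh(Y_0,g^l).$$
The second identity is the K\"unneth formula with its Koszul signs.
\item If $g$ belongs to a connected algebraic group acting on $Y$, then $h(Y,g)=h(Y)$.
\end{enumerate}
\end{properties}

\begin{lemma}\label{lem:count}
A partition of a variety into at most countably many non-empty constructible sets is finite.
\end{lemma}
\begin{proof}
As $\C$ is uncountable, some piece is dense in an irreducible component, and so contains a non-empty open set. Remove this open set and use noetherian induction.
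\end{proof}

\begin{definition}
An \emph{$r$-action} $(T,g)$ on $Y$ consists of an action of a torus $T$ and an automorphism $g$ of $Y$ of finite order, such that $g(ty)=\gamma(t)g(y)$ for an automorphism $\gamma$ of $T$ which satisfies $\Phi_r(\gamma)=0$ on the character lattice.
\end{definition}

We use the generic slice theorem \cite[Proposition 4.10]{Th}: a $T$-variety has a dense invariant open subset which is a finite disjoint union of products $B\times T/S$, with $T$ acting on the second factor.

\begin{lemma}\label{lem:loc}
For an $r$-action on $Y$ one has $h(Y,g)\equiv h(Y^T,g)\pmod{\Phi_r(q)}$.
\end{lemma}
\begin{proof}
We may assume $Y^T=\emptyset$. Take an open subset $U$ as above, and make it $g$-stable by intersecting its translates. By noetherian induction it suffices to show that $\Phi_r(q)$ divides $h(U,g)$. Write $U=\coprod_S U_S$ according to stabilizers, with $U_S=B_S\times T/S$. By Property \ref{props}(2), only those $S$ with $\gamma(S)=S$ contribute.

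On such a piece, $g(b,x)=(\bar g(b),c(b)\gamma(x))$ for some $c:B_S\to T/S$. Thus $g^*$ preserves the Leray filtration of $H_c^*(U_S)$ for the projection to $B_S$. Its terms are $H_c^{\ge a}(B_S)\otimes H_c^*(T/S)$, which are mixed Hodge substructures. Translations act trivially on $H^*_c(T/S)$, so $g^*$ acts on the graded pieces as $\bar g^*\otimes\gamma^*$. Hence
$$h(U_S,g)=h(B_S,\bar g)\det(q-\gamma^{-1}),$$
where the determinant is taken on the character lattice of $T/S$. This lattice is non-zero and is annihilated by $\Phi_r(\gamma)$. The determinant is therefore a positive power of $\Phi_r(q)$.
\end{proof}

\section{The Hodge-Chow series of projective varieties}\label{sec:series}

We use the basic properties of Chow monoids collected in \cite[\S\S2--3]{EL}. Chow varieties are taken to be weakly normal, so that group actions on $X$ induce algebraic actions on them. The degree map $\Pi_p(X)\to\Z_{\geq0}$ has finite fibers and vanishes only at $0$. Hence formal series on $\Pi_p(X)$ form a ring, and those with constant term $1$ are invertible. For a monoid morphism $\Psi$ we put $\Psi_\sharp\sum c_\beta t^\beta=\sum c_\beta t^{\Psi(\beta)}$, provided each resulting coefficient is a finite sum. A cycle is \emph{prime} if it is an irreducible subvariety with multiplicity one. We set $\cC_p(X)=\{0\}$ for $p<0$.

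\begin{definition}
A \emph{monoid of cycles} is a submonoid $\cC\subset\cC_p(X)$ such that each $\cC_\alpha=\cC\cap\cC_{p,\alpha}(X)$ is locally closed. If $\cC$ is stable under an automorphism $g$ of $X$ of finite order, its series is
$$\HC(\cC,g)=\sum_{g\alpha=\alpha}h(\cC_\alpha,g)\,t^\alpha .$$
We write $\HC_p(X,g)=\HC(\cC_p(X),g)$, and omit $g$ when it is the identity.
\end{definition}

\begin{lemma}\label{lem:prod}
Let $\cC_i\subset\cC_{m_i}(Y_i)$ be finitely many monoids of cycles, permuted by an action of $\langle g\rangle$ on $\coprod Y_i$. Let $\phi_i:\cC_{m_i}(Y_i)\to\cC_p(X)$ be algebraic monoid morphisms compatible with $g$, whose sum maps $\prod\cC_i$ bijectively onto a monoid of cycles $\cC$. Then
$$
\HC(\cC,g)=\prod_i\Psi_{i\sharp}\,\psi^{l_i}\HC(\cC_i,g^{l_i}),\qquad \Psi_i=(1+g+\dots+g^{l_i-1})\circ\pi_0(\phi_i),
$$
where $i$ runs over representatives of the $g$-orbits of indices, and $l_i$ is the length of the orbit.
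\end{lemma}
\begin{proof}
The variety $\cC_\alpha$ is partitioned by the images of the products $\prod_i(\cC_i)_{\beta_i}$ with $\sum\pi_0(\phi_i)(\beta_i)=\alpha$. By Lemma \ref{lem:count} only finitely many of these are non-empty, so the push-forwards are defined. The products which are moved by $g$ contribute zero. A $g$-stable product is given by one class $\beta_i$ with $g^{l_i}\beta_i=\beta_i$ for each representative $i$, and it contributes $\prod_i\psi^{l_i}h((\cC_i)_{\beta_i},g^{l_i})$.
\end{proof}

For a closed $g$-stable subset $Z\subset X$, let $\cC_p(X,Z)$ be the open submonoid of cycles with no component in $Z$. Addition gives a bijection $\cC_p(Z)\times\cC_p(X,Z)\to\cC_p(X)$. As in \cite[\S3]{EK2}, it follows that
\begin{equation}\label{eq:rel}
\HC(\cC_p(X,Z),g)=\HC_p(X,g)/\HC_p(Z,g),
\end{equation}
where the denominator is pushed forward to $\Pi_p(X)$.

An algebraic family of cycles $\phi:Q\to\cC_d(X)$, with $Q$ projective, has a \emph{trace}
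$$\tr:\cC_m(Q)\longrightarrow\cC_{m+d}(X).$$
This is an algebraic monoid morphism \cite[\S7.1]{FL}. It sends a prime cycle $Z$ to the push-forward to $X$ of the total cycle of the family in $Z\times X$. The next lemma refines \cite[Proposition 5.4]{EL}.

\begin{lemma}\label{lem:trace}
Let a torus $T$ act on $X$. Let $O\subset Q$ be an open set on which $\phi$ is injective and takes as values closures of $T$-orbits, with multiplicity one. Let $U\subset X$ be the union of these orbits. Then the trace of a prime cycle $Z$ meeting $O$ is the closure of the union of the orbits indexed by $Z\cap O$, with multiplicity one. Moreover, $\tr$ maps $\cC_m(Q,Q\setminus O)$ bijectively onto the monoid generated by the $T$-invariant prime $(m+d)$-cycles $V$ in which $V\cap U$ is dense.
\end{lemma}
\begin{proof}
The general member of the family over $Z$ is prime, so the total cycle is prime. The pairs $(z,x)$, with $z\in Z\cap O$ and $x$ in the dense orbit of $\phi(z)$, form a dense constructible subset of it. This subset maps injectively to $X$, because distinct orbits are disjoint. This proves the first assertion.

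If $Z'\ne Z$ is another such $m$-cycle, the orbits indexed by $(Z\setminus Z')\cap O$ and by $(Z'\setminus Z)\cap O$ form disjoint dense constructible subsets of $\tr Z$ and $\tr Z'$. Hence $\tr Z\ne\tr Z'$.

Finally, given $V$, the points $z\in O$ with $\phi(z)\subset V$ form a closed subset of $O$ whose orbits fill $V\cap U$. The orbits indexed by one of its irreducible components are dense in $V$. The closure of this component has trace $V$.
\end{proof}

\section{Chow quotients and Hodge-Chow series}\label{sec:cq}

Let $(T,g)$ be an $r$-action on a projective variety $X$. For $\alpha\in\Pi_d(X)$, let $O_\alpha\subset\cC_{d,\alpha}(X)$ be the set of closures of $d$-dimensional orbits of class $\alpha$, taken with multiplicity one. It is open in $\cC_{d,\alpha}(X)^T$. Indeed, its complement consists of the non-prime cycles and of the cycles supported on the union of the orbits of dimension less than $d$, and both conditions are closed.

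Only finitely many $O_\alpha$ are non-empty. To see this, use the generic slice theorem and generic flatness to partition $X$ into finitely many sets $B\times T/S$, with $B$ connected, over each of which the orbit closures form an algebraic family of cycles.

\begin{definition}
For non-empty $O_\alpha$, let $d_\alpha=d$, let $Q_\alpha$ be the closure of $O_\alpha$, and let $\partial Q_\alpha=Q_\alpha\setminus O_\alpha$. Let $l_\alpha$ be the length of the $g$-orbit of $\alpha$, and put
$$
\Psi_\alpha=(1+g+\dots+g^{l_\alpha-1})\circ\pi_0(\tr):\Pi_{p-d_\alpha}(Q_\alpha)\longrightarrow\Pi_p(X).
$$
\end{definition}

Thus $Q_\alpha$ is the Chow quotient, in the sense of \cite{KSZ}, of the union of the orbits of class $\alpha$. The $Q_\alpha$ with $d_\alpha=0$ make up $X^T$.

\begin{theorem}\label{thm:cq}
For any $r$-action $(T,g)$ on a projective variety $X$, and any $p$,
$$
\HC_p(X,g)\equiv\prod_\alpha \Psi_{\alpha\sharp}\,\psi^{l_\alpha}\!\left(\frac{\HC_{p-d_\alpha}(Q_\alpha,g^{l_\alpha})}{\HC_{p-d_\alpha}(\partial Q_\alpha,g^{l_\alpha})}\right)\pmod{\Phi_r(q)},
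$$
where $\alpha$ runs over the classes with $O_\alpha\ne\emptyset$, one from each $g$-orbit. If $g$ belongs to a connected algebraic group acting on $X$, the left side is $\HC_p(X)$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:loc} gives $\HC_p(X,g)\equiv\HC(\cC_p(X)^T,g)$. As $T$ is connected, $\cC_p(X)^T$ is freely generated by the invariant prime cycles. The unions $U_\alpha$ of the orbits of class $\alpha$ form a finite constructible partition of $X$, so an invariant prime cycle meets exactly one of them in a dense subset. By Lemma \ref{lem:trace}, the sum of the traces is a $g$-equivariant bijection
$$
\prod_{O_\alpha\neq\emptyset}\cC_{p-d_\alpha}(Q_\alpha,\partial Q_\alpha)\longrightarrow\cC_p(X)^T .
$$
Now apply Lemma \ref{lem:prod} and \eqref{eq:rel}. The last assertion is Property \ref{props}(3).
\end{proof}

The quotient must be formed before the push-forward. The trace can vanish on cycles in $\partial Q_\alpha$, so $\Psi_\alpha$ may have infinite fibers.

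\subsection{Examples}

\begin{example}\label{ex:EL}
Take $T=\C^*$, $g=1$ and $u=v=1$. If the one-dimensional orbits form a single compact set $O_\alpha$, then $\partial Q_\alpha=\emptyset$, and $E_p(X)$ is the product of the push-forwards of $E_p(X^T)$ and $E_{p-1}(Q_\alpha)$. This is the formula of \cite[Theorem 5.5]{EL}. For $X=\Pp(E_1\oplus E_2)$ over $W$, the set $O_\alpha$ is parametrized by $\Pp(E_1)\times_W\Pp(E_2)$, and we obtain \cite[Theorem 4.1]{EL}.
\end{example}

\begin{example}\label{ex:quadric}
Smoothness and the presence of only two fixed components, which are the hypotheses of \cite[Theorem 5.5]{EL}, do not force a single class of orbits. Let $\C^*$ act with weights $(1,1,-1,-1,0)$ on the quadric $X=\{z_1w_1+z_2w_2+x^2=0\}\subset\Pp^4$, where the coordinates are $(z_1,z_2,w_1,w_2,x)$. The fixed locus consists of two lines. The other orbits correspond to the points $([z],[w])\in\Pp^1\times\Pp^1$. Their closures are lines if $z_1w_1+z_2w_2=0$, and conics otherwise. Theorem \ref{thm:cq} gives
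$$E_1(X)=(1-t)^{-4}(1-t^2)^{-2}.$$
The coefficient of $t$ is $4$, in agreement with the fact that the lines on $X$ form a $\Pp^3$. The formula with a single Chow quotient would give $2$.
\end{example}

The next example uses every $r\geq2$. It reduces curves in $\Pp^n$ to curves in a projective space of dimension at most $r-2$. In particular, it gives a rational function for every $n$ when $r\le4$.

\begin{proposition}\label{prop:curves}
Let $r\ge2$ and $n+1=mr+\epsilon$ with $0\le\epsilon<r$. Modulo $\Phi_r(q)$,
$$
\frac{\HC_1(\Pp^n)}{\HC_1(\Pp^{\epsilon-1})}\equiv
\begin{cases}
(1-t^r)^{-m(mr-1)/2-m\epsilon}, & r\text{ odd},\\[4pt]
(1-t^r)^{-m(mr-2)/2-m\epsilon}\left(\dfrac{1+t^{r/2}}{1-(-1)^\epsilon t^r}\right)^{m}, & r\text{ even}.
\end{cases}
$$
\end{proposition}
\begin{proof}
Let $\zeta$ be a primitive $r$-th root of unity, and let $T$ have character lattice $\Z[\zeta]^m$. Give $mr$ coordinates the weights $\zeta^je_i$, and give the other $\epsilon$ coordinates weight $0$. Let $g\in\GL_{n+1}$ permute the first $mr$ coordinates by $j\mapsto j+1$ and fix the others. This is an $r$-action.

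The non-zero weights lie on a sphere in $\C^m$. So three distinct weights are collinear only if they are $w,0,-w$, which requires $r$ to be even. The invariant irreducible curves outside the fixed $\Pp^{\epsilon-1}$ are therefore of the following three kinds. We read off their factors from Lemma \ref{lem:prod}.
\begin{enumerate}
\item There are $\binom{mr}2$ coordinate lines joining two non-zero weights. Their $g$-orbits have length $r$, except for $m$ orbits of length $r/2$ when $r$ is even. An orbit of length $l$ contributes $(1-t^l)^{-1}$.
\item The lines joining a point of non-zero weight to $\Pp^{\epsilon-1}$ form $mr$ families, each parametrized by $\Pp^{\epsilon-1}$. They fall into $m$ orbits, each contributing $\prod_{i<\epsilon}(1-q^{ri}t^r)^{-1}\equiv(1-t^r)^{-\epsilon}$.
\item For $r$ even, each pair $\pm w$ gives a family of conics, parametrized by a $\C^*$-bundle over $\Pp^{\epsilon-1}$ on which $g^{r/2}$ acts trivially. The zero-cycles of this bundle have series $(1-t)/(1-q^\epsilon t)$. There are $m$ orbits of such families, each contributing $(1-t^r)/(1-q^{\epsilon r/2}t^r)$, and $q^{r/2}\equiv-1$.
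\end{enumerate}
Multiply these factors and apply Lemma \ref{lem:loc}.
\end{proof}

\section{Projective bundle formulas}\label{sec:bundle}

\begin{definition}
Define $P_N,G_N\in\Z[y,s,\sigma]$ by $P_0=0$, $P_1=1$,
$$G_N=\sum_{k=1}^N\binom Nk y^{N-k}P_k,$$
and the requirement that, for $N=2m+\epsilon\ge2$ with $\epsilon\in\{0,1\}$,
\begin{equation}\label{eq:rec}
\begin{split}
G_N={}&\sum_{a=0}^m\sum_{e=0}^\epsilon\binom ma y^{N-2a-e}P_{a+e}(sy,s,\sigma)\\
&+\frac{\sigma s}2\Bigl((1+y)^N-(1+y^2)^m(1+y)^\epsilon\Bigr).
\end{split}
\end{equation}
Since $m+\epsilon<N$, this determines first $G_N$ and then $P_N$. Both have degree less than $N$ in $y$, and at most one in $\sigma$. Write
$$G_{n+1}=\sum_{j,i}(a_{n,j,i}+\sigma b_{n,j,i})\,y^{n-j}s^i .$$
\end{definition}

For instance, $G_2=1+\sigma sy$ and $G_3=1+(1-2s+\sigma s+\sigma s^2)y+(1+\sigma s)y^2$. Recall that $\theta_{j,i}:\Pi_{p-j}(W)\to\Pi_p(W\times\Pp^n)$ sends $\beta$ to $2^i(\beta\times[\Pp^j])$.

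\begin{theorem}\label{thm:bundle}
For every projective variety $W$ and all $n,p$,
$$
\HC_p(W\times\Pp^n)\equiv\prod_{j=0}^n\prod_{i\ge0}\theta_{j,i\,\sharp}\Bigl(\HC_{p-j}(W)^{a_{n,j,i}}\cdot\bigl(\psi^2\HC_{p-j}(W)\bigr)^{b_{n,j,i}}\Bigr)\pmod{q+1}.
$$
\end{theorem}

\begin{proof}
Put $X_k=W\times\Pp^{k-1}$. To a polynomial $P=\sum(a_{j,i}+\sigma b_{j,i})y^{k-1-j}s^i$, with $0\le j<k$, attach the series $[P]_{k,p}$ on $\Pi_p(X_k)$ given by the product in the statement with exponents $a_{j,i},b_{j,i}$. Sums of polynomials correspond to products of series. A linear inclusion $X_k\subset X_N$ pushes $[P]_{k,p}$ forward to $[y^{N-k}P]_{N,p}$.

Let $\HC^\circ_p(k)$ be the series of the $p$-cycles on $X_k$ with no component in a coordinate hyperplane. The \emph{type} of a prime cycle on $X_N$ is the set $I$ of homogeneous coordinates which do not vanish identically on it. Sorting components by type shows that $\HC_p(X_N)$ is the product of the push-forwards of the series $\HC_p^\circ(k)^{\binom Nk}$, for $1\le k\le N$.

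We prove by induction on $N$ that, for all $p$,
$$\HC_p(X_N)\equiv[G_N]_{N,p}\quad\text{and}\quad \HC^\circ_p(N)\equiv[P_N]_{N,p}.$$
The case $N=1$ is clear. In the inductive step the second congruence follows from the first by the preceding paragraph, so we prove the first.

Let $N=2m+\epsilon\geq2$. Name the coordinates $z_1,w_1,\dots,z_m,w_m$, together with $x$ if $\epsilon=1$. Let $T=(\C^*)^m$ act by $(z_i,w_i)\mapsto(t_iz_i,t_i^{-1}w_i)$, and let $g\in\GL_N$ exchange $z_i$ and $w_i$ for all $i$. This is a $2$-action, so
$$\HC_p(X_N)\equiv\HC(\cC_p(X_N)^T,g)\pmod{q+1}.$$
We have $\cC_p(X_N)^T=\prod_I\cC^I$, where $\cC^I$ is generated by the invariant prime cycles of type $I$. We compute the factors given by Lemma \ref{lem:prod}.

\smallskip
\noindent\emph{Types with $gI\ne I$.} The diagonal torus of $\GL_N$ acts on $\cC^I$. Its fixed points are the cycles $c\times\Pp^I$, where $c$ is a cycle on $W$ and $\Pp^I$ is the coordinate subspace. Lemma \ref{lem:loc} with $r=1$ gives
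$$\HC(\cC^I)\equiv\theta_{|I|-1,0\,\sharp}\HC_{p-|I|+1}(W)\pmod{q-1}.$$
Now $\psi^2(q-1)$ is divisible by $q+1$, and $g$ acts trivially on $\Pi_p(X_N)$. So the pair $\{I,gI\}$ contributes $[\sigma sy^{N-|I|}]_{N,p}$. The sum of these monomials over all pairs is the second line of \eqref{eq:rec}.

\smallskip
\noindent\emph{Types with $gI=I$.} Here $I$ consists of $a$ pairs $z_i,w_i$ and of $e\le\epsilon$ further coordinates. Put $k=a+e\geq1$, and consider the map
$$\mu:\C^I\to\C^k$$
with components $z_iw_i$, and $x^2$ if $e=1$. It is flat, being a product of flat maps, and it is smooth over $(\C^*)^k$. It induces a map from the open torus of $\Pp^I$ onto that of $\Pp^{k-1}$, whose fibers are single $T$-orbits. To check the last point, rescale so that $x=1$ if $e=1$, or so that one of the products $z_iw_i$ is $1$ if $e=0$.

The inverse images of the lines in $\C^k$ form a flat family of $a$-dimensional complete intersections in $\Pp^I$, parametrized by $\Pp^{k-1}$. More generally, the inverse image of a $j$-plane in $\Pp^{k-1}$ is a complete intersection of $k-1-j$ quadrics. If the plane meets the open torus, then flatness shows that every component of this complete intersection meets the open torus of $\Pp^I$. It is therefore a prime cycle.

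Take the product of this family with the points of $W$. By Lemma \ref{lem:trace}, its trace identifies $\cC^I$ with the monoid of $(p-a)$-cycles on $X_k$ with no component in a coordinate hyperplane. The involution $g$ acts trivially on $\cC^I$, because $\mu\circ g=\mu$. The Chow varieties of a projective space in a fixed degree are connected, so
\begin{equation}\label{eq:trace}
\tr(\beta\times[\Pp^j])=2^{k-1-j}\,\beta\times[\Pp^{j+a}].
\end{equation}
The classes $\beta\times[\Pp^j]$ generate $\Pi_{p-a}(X_k)$, since each Chow variety has a point fixed by the diagonal torus. By \eqref{eq:trace} the trace does not lower degrees, so it has finite fibers on $\Pi_{p-a}(X_k)$.

As $k<N$, we know that $\HC^\circ_{p-a}(k)\equiv[P_k]_{k,p-a}$, and we may push this congruence forward. By \eqref{eq:trace}, the type $I$ contributes
$$[\,y^{N-2a-e}P_k(sy,s,\sigma)\,]_{N,p}.$$
There are $\binom ma$ types with given $a$ and $e$, and we obtain the first line of \eqref{eq:rec}.
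\end{proof}

\subsection{Real cycles}
For $X$ defined over $\R$, let $E^\R_p(X)$ be the series whose coefficient at $\alpha$ is the Euler characteristic of the space of conjugation-invariant cycles in $\cC_{p,\alpha}(X)$.

\begin{theorem}\label{thm:real}
Let $W$ be a real projective variety such that conjugation acts trivially on all $\Pi_m(W)$. Then
$$
E^\R_p(W\times\Pp^n)=\prod_{j=0}^n\prod_{i\ge0}\theta_{j,i\,\sharp}\Bigl(E^\R_{p-j}(W)^{a_{n,j,i}}\cdot E_{p-j}(W)^{b_{n,j,i}}\Bigr).
$$
\end{theorem}
\begin{proof}
The compactly supported Euler characteristic of semialgebraic sets is additive, multiplicative and invariant under semialgebraic bijections. If conjugation exchanges $Y_0$ and $Y_1$, the real points of $Y_0\times Y_1$ correspond to the complex points of $Y_0$. Hence Lemma \ref{lem:prod} holds with conjugation in place of $g$. An orbit of length one contributes a real series, and an orbit of length two contributes a complex Euler-Chow series.

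Now repeat the preceding proof. Define the series $\HC^\circ$ using real coordinates $\xi_1,\dots,\xi_N$. In the inductive step take $z_i,w_i=\xi_{2i-1}\pm\sqrt{-1}\,\xi_{2i}$, and $x=\xi_N$ if $N$ is odd. Then $T$ is defined over $\R$, and $T(\R)=(S^1)^m$ is Zariski dense in $T$. The real locus of a Chow variety is a compact semialgebraic set, so it has the same Euler characteristic as its $T(\R)$-fixed locus \cite[Chapter III]{Br}. This replaces Lemma \ref{lem:loc} for $r=2$. Conjugation permutes the types as $g$ does, and $\mu$ is defined over $\R$ for the standard real structure on $\C^k$. The two kinds of factors are therefore the same as before.
\end{proof}

Taking $W$ to be a point, we obtain the following result and the table in the introduction.

\begin{corollary}
For $0\le p\le n$ one has
$$
\sum_{d\ge0}\chi\bigl(\cC_{p,d}(\Pp^n)(\R)\bigr)t^d=\prod_{i\ge0}\bigl(1-t^{2^i}\bigr)^{-a_{n,p,i}-b_{n,p,i}},
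$$
and $h(\cC_{p,d}(\Pp^n))\equiv\chi(\cC_{p,d}(\Pp^n)(\R))\pmod{uv+1}$.
\end{corollary}

\section{The range of the projective bundle formulas}\label{sec:sharp}

In this section $(u,v)\in\C^2$ is fixed, and all series are pushed forward to integral homology. The terms \emph{algebraic}, \emph{transcendental} and \emph{vertex} are defined in Appendix \ref{app}.

\begin{theorem}\label{thm:sharp}\hfill
\begin{enumerate}
\item The series $\HC_p(X)$ is rational for all $p$ and all products of projective spaces $X$ if and only if $q\in\{0,1,-1\}$. For any other $q$, the series $\HC_2((\Pp^1)^K)$ is transcendental when $K\ge3896$.
\item Let $q\ne0$. The series $\HC_p(X)$ is rational for all $p$ and all towers $X$ if and only if $q=1$. For $q\neq1$, some tower of $\Pp^1$-bundles has a transcendental series.
\end{enumerate}
\end{theorem}

We first prove the rationality statements. Towers are toric, so at $q=1$ Lemma \ref{lem:loc} gives the finite product $\prod_V(1-t^{[V]})^{-1}$ over the invariant prime cycles, as in \cite{E,EK2}. For products of projective spaces at $q=-1$, use Theorem \ref{thm:bundle} and induction on the number of factors. At $q=0$ one has $h(Y)=h(Y^{\mathbb G_a})$ by \cite[Corollary 3.4]{Hu2}, and hence $h(Y)=h(Y^U)$ for any unipotent group $U$. A product of unitriangular groups has finitely many orbits on a product of projective spaces, so we again get a finite product.

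It remains to prove transcendence for $(\Pp^1)^K$ when $q^3\ne q$, and for some tower when $q=-1$. In both cases we isolate the surfaces lying over one rigid blow-up of the plane.

\subsection{Rational functions on the plane}
For rational functions $f,f'$ on an irreducible surface, let $\deg(f,f')$ be the degree of the map $(f,f')$ to $\Pp^1\times\Pp^1$. It is zero if this map is not dominant.

Let $p_1,\dots,p_k\in\Pp^2$ be distinct, and let $S$ be the blow-up at these points, with the usual basis $\ell,e_1,\dots,e_k$ of $\Pic S$. A non-constant function $f$ defines a pencil of some degree $d$ without fixed components, with multiplicity $m_i$ at $p_i$. Its \emph{class} is the nef class $d\ell-\sum m_ie_i$. Constants have class $0$. If $d=1$ we call $f$ \emph{linear}, and call its base point the \emph{center}. If $f_i$ is linear with center $p_i$, then $\deg(f,f_i)=d-m_i$.

\begin{lemma}\label{lem:low}
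If $\deg(f,f_i)=1$ for five indices $i$, then $f$ is linear. If $\deg(f,f_i)=1$ for four indices and $\deg(f,f_i)=2$ for another, then no three of the four points are collinear, and $f$ defines the pencil of conics through them.
\end{lemma}
\begin{proof}
We have $d^2\ge\sum m_i^2$. In the first case $d^2\ge5(d-1)^2$, so $d=1$. In the second, $d\ge2$ and $d^2\ge4(d-1)^2$, so $d=2$. Three collinear base points would give a fixed line.
\end{proof}

We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] Four or more two-element sets, any two of which share exactly one element, have an element in common.
\end{itemize}
Indeed, otherwise three of them are $\{a,b\},\{a,c\},\{b,c\}$, and no set meets each of these in exactly one element.

\begin{lemma}\label{lem:plane}
Let $f_1,\dots,f_k$, with $k\ge6$, be rational functions on an irreducible surface $Y$ such that $\deg(f_i,f_j)=1$ for $i\ne j$. Then there is a birational identification of $Y$ with $\Pp^2$ under which the $f_i$ are linear with distinct centers. It is unique up to $\PGL_3$.
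\end{lemma}
\begin{proof}
Identify $Y$ birationally with $\Pp^1\times\Pp^1$ by $(f_1,f_2)$. For $i\ge3$, the function $f_i$ defines a pencil of curves of bidegree $(1,1)$. Its set $B_i$ of base points consists of two simple points, one of which may be infinitely near the other. For $i\neq j$ we have $1=\deg(f_i,f_j)=2-|B_i\cap B_j|$. By $(*)$ the $B_i$ have a common point. It is not infinitely near, since otherwise all the $B_i$ would coincide. The net of curves of bidegree $(1,1)$ through this point gives the required identification. The centers are distinct because $\deg(f_i,f_j)\ne0$.

By Lemma \ref{lem:low}, a general linear function for one such identification is linear for any other. A Cremona transformation with this property is projective linear.
\end{proof}

We use affine coordinates $(\xi,\eta)$ on the plane.

\begin{lemma}\label{lem:surface}
Suppose that the points $p_i$ include the grid $\{0,1,2\}\times\{0,1,3\}$, with $p_1=(0,0)$. Put $C_0=\ell-e_1$.
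\begin{enumerate}
\item There are infinitely many classes $C\in\Pic S$ such that $|C|$ is a base point free pencil, and $C$ is the unique minimum of a linear function on the set of non-zero nef classes in $\Pic S$.
\item There are infinitely many $(-1)$-curves $E\subset S$ with $C_0\cdot E$ odd. Each is the unique minimum of a linear function on the set of non-zero effective classes.
\end{enumerate}
\end{lemma}
\begin{proof}
The grid is the base locus of the pencil $\xi(\xi-1)(\xi-2)=\lambda\,\eta(\eta-1)(\eta-3)$. Its blow-up $S_0$ is a relatively minimal rational elliptic surface, with zero section $e_1$. A line contained in a member of the pencil passes through three base points. It is horizontal or vertical, because $0,1,3$ is not an arithmetic progression. So there are exactly two reducible fibers, each with three components. By the Shioda-Tate formula \cite{SS}, the Mordell-Weil rank is $10-2-2-2=4$. Let $\tau$ be the automorphism of $S_0$ given by translation by a section of infinite order. The $(-1)$-curves $E_n=\tau^ne_1$ are distinct, and so are their classes. Let $A$ be an ample class on $S$.

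(1) The classes $\tau^nC_0$ are distinct. Otherwise a positive power of $\tau$ would fix the class $C_0-K_{S_0}$, which has positive square. By the Hodge index theorem $\tau$ would then have finite order on $\Pic S_0$, which is false. Let $C$ be the pull-back to $S$ of $\tau^nC_0$. It is primitive, $C^2=0$, and $|C|$ is a base point free pencil. By the Hodge index theorem, a nef class $L$ is either a multiple of $C$ or satisfies $L\cdot C\ge1$. Intersection with $C+A/(2A\cdot C)$ is therefore a function as required.

(2) Since $\tau$ has finite order on $\Pic S_0/2$, the number $C_0\cdot E_n$ is odd for all sufficiently divisible $n$. Let $P$ be one of the points $p_i$ outside the grid. Then $P\in E_n$ if and only if $\tau^{-n}P$ is the point of $e_1$ in the fiber through $P$. The set of such $n$ is empty or a coset of a subgroup of $\Z$, and it does not contain $0$. Hence infinitely many $E_n$ with $C_0\cdot E_n$ odd avoid all these points. They give $(-1)$-curves $E$ on $S$. The class $A+(A\cdot E)E+A/(2A\cdot E)$ has degree $1/2$ on $E$, and degree greater than $1$ on every other irreducible curve.
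\end{proof}

We also need the following remark. Let $\cC$ be a monoid of cycles generated by prime cycles, and let $\delta$ be an integral linear function on homology which is non-negative on $\cC$. A cycle with $\delta=1$ is, in a unique way, the sum of a prime cycle with $\delta=1$ and a cycle with $\delta=0$. So the series of the prime cycles with $\delta=1$ is the ratio of two $\delta$-homogeneous parts of $\HC(\cC)$. By Lemma \ref{lem:alg}(1):
\begin{itemize}
\item[$(**)$] If $\HC(\cC)$ is algebraic, so is the series of the prime cycles in $\cC$ with $\delta=1$.
\end{itemize}
All the parametrizations of cycles below have constructible graphs, by generic flatness and noetherian induction.

\subsection{Products of projective lines}
Call four points of the plane a \emph{frame} if no three are collinear. Let $\Sigma$ be the configuration of $19$ labelled points formed by $\{0,1,2,3\}^2$ and by the points at infinity $\infty_v,\infty_h,\infty_d$ of the lines $\xi=0$, $\eta=0$, $\eta=\xi$. Let $\cJ_0$ be the set of its frames, regarded as sets of labels. Let $J_0\in\cJ_0$ correspond to $\infty_v,\infty_h,(0,0),(1,1)$.

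\begin{lemma}\label{lem:rigid}
A configuration of $19$ distinct labelled points whose set of frames is $\cJ_0$ is projectively equivalent to $\Sigma$.
\end{lemma}
\begin{proof}
The eight boundary points of the grid other than its corners are the vertices of a convex octagon. Any four of them form a frame, so no three of the corresponding points of the new configuration are collinear. Hence they cannot all lie on the sides of a triangle, and every non-collinear triple of the new configuration extends to a frame. It follows that triples which are collinear in $\Sigma$ remain collinear.

Move the points labelled by $J_0$ to their positions in $\Sigma$. Consider in turn
$$(0,1),\quad\infty_d,\quad(1,2),\quad(2,2),\quad(2,3),\quad(3,3),$$
and then the remaining points. Each is the intersection of two distinct lines joining earlier points, so its position is forced.
\end{proof}

\begin{proof}[Proof of transcendence when $q^3\ne q$]
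Let $K\ge19+\binom{19}4+1=3896$. Among the coordinates of $X=(\Pp^1)^K$, single out $x_1,\dots,x_{19}$, a coordinate $x_J$ for each set $J$ of four labels, and one more coordinate $f$. The class of a surface in $X$ is the list of the degrees of all pairs of coordinates. Suppose that $\HC_2(X)$ is algebraic. By $(**)$, so is the series of the irreducible surfaces with $\deg(x_1,x_2)=1$.

Let $\cJ\supset\cJ_0$ be a collection of sets of four labels. Prescribe the degrees of all pairs of distinct coordinates other than $f$, as follows. For $J,J'\in\cJ$ let
$$
\deg(x_i,x_j)=1,\qquad\deg(x_i,x_J)=2-|\{i\}\cap J|,\qquad\deg(x_J,x_{J'})=4-|J\cap J'|,
$$
and let the remaining degrees be zero. By Lemma \ref{lem:alg}(1), the series of the irreducible surfaces $Y$ with these degrees is algebraic.

We describe these surfaces. Let $M_\cJ$ be the space of configurations of $19$ distinct points $p_i$ in which each $J\in\cJ$ is a frame, and the points labelled by $J_0$ are in their positions in $\Sigma$. By Lemmas \ref{lem:plane} and \ref{lem:low}, there are a unique birational identification of $Y$ with $\Pp^2$ and a unique point of $M_\cJ$ with the following properties:
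\begin{itemize}
\item $x_i$ is linear with center $p_i$;
\item for $J\in\cJ$, the function $x_J$ defines the pencil of conics through the points labelled by $J$;
\item the other coordinates, apart from $f$, are constant.
\end{itemize}
Conversely, any such functions, together with any rational map $f:\Pp^2\dashrightarrow\Pp^1$, give a surface with the prescribed degrees.

The choices of the functions $x_i$ and $x_J$ form a Zariski locally trivial bundle over $M_\cJ$ with fiber $\PGL_2^{19+|\cJ|}$, and each constant ranges over $\Pp^1$. The degrees involving $f$ are linear functions of its class $L\in\Z^{20}$. They determine $L$, since the classes $\ell-e_i$ and $2\ell-\sum_{i\in J_0}e_i$ are linearly independent. Let $N_{\cJ,L}$ be the constructible set of pairs formed by a point of $M_\cJ$ and a map $f$ of class $L$. Up to a monomial factor and an injective change of exponents, our series is
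$$
(q^3-q)^{19+|\cJ|}(q+1)^{K-20-|\cJ|}\,Z_\cJ,\qquad Z_\cJ=\sum_Lh(N_{\cJ,L})\,t^L .
$$
Since $q^3\ne q$, the series $Z_\cJ$ is algebraic by Lemma \ref{lem:alg}(2). Hence so is
$$Z=\sum_{\cJ\supset\cJ_0}(-1)^{|\cJ\setminus\cJ_0|}Z_\cJ .$$

By inclusion and exclusion, $Z$ involves only the configurations whose set of frames is exactly $\cJ_0$. By Lemma \ref{lem:rigid} the only such configuration is $\Sigma$. So the coefficient of $t^L$ in $Z$ is the value of $h$ on the space of maps of class $L$ on the blow-up of $\Sigma$. It vanishes unless $L$ is nef. If $L=C$ is as in Lemma \ref{lem:surface}(1), it equals $h(\PGL_2)=q^3-q\ne0$. Thus $Z$ minus its constant term has infinitely many vertices. This contradicts Lemma \ref{lem:alg}(3).
\end{proof}

\subsection{Towers at $q=-1$}
At $q=-1$ the factor $h(\PGL_2)$ vanishes. We get around this by passing to a finite quotient, on which only a torus is needed to move our surfaces. A tower of $\Pp^1$-bundles is called a \emph{Bott tower}. It is a smooth toric variety. Its torus orbit closures are again Bott towers, and their homology injects into that of the whole tower. Call a cycle on a toric variety \emph{interior} if all its components meet the open torus.

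\begin{lemma}\label{lem:transfer}
Let $q=-1$, and suppose that all Hodge-Chow series of all Bott towers are algebraic. Let $F$ be a Bott tower with torus $T_F$, and let $\Gamma\subset T_F$ be a subgroup killed by $2$. Then the series of the interior $2$-cycles on $F/\Gamma$, graded by rational homology, is algebraic.
\end{lemma}
\begin{proof}
Choose a homomorphism $\lambda:(\C^*)^j\to T_F$ with $\lambda(\{\pm1\}^j)=\Gamma$. For an orbit closure $V\subset F$ put
$$X_V=\bigl((\C^2\setminus0)^j\times V\bigr)/(\C^*)^j ,$$
where $(\C^*)^j$ scales the factors $\C^2$ and acts on $V$ through $\lambda$. This is a Bott tower, fibered over $(\Pp^1)^j$ with fiber $V$. Let $\cC$ be the monoid of $(j+2)$-cycles on $X=X_F$ with no component in any $X_V$ with $V\ne F$. Sort components by the smallest $X_V$ containing them, and apply M\"obius inversion. This shows that $\HC(\cC)$ is a product of integer powers of the series $\HC_{j+2}(X_V)$. It is therefore algebraic.

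The group $\GL_2^j$ acts on $X$ and preserves $\cC$. With coordinates $z_i,w_i$ on the $i$-th factor $\C^2$, define a $2$-action $(T,g)$ inside $\GL_2^j$ as in the proof of Theorem \ref{thm:bundle}. Then $\HC(\cC)=\HC(\cC^T,g)$. Sort the invariant prime cycles according to which of the $z_i,w_i$ vanish on them. The only $g$-stable type is the one in which none vanishes. A pair of other types contributes a series evaluated at $(u^2,v^2)$. This series is rational, by Lemma \ref{lem:loc} applied to the big torus of $X$. The stable type consists of the $T$-invariant interior cycles. The involution $g$ fixes each of them, since it preserves each $T$-orbit on which all $z_iw_i\ne0$. So the series of the $T$-invariant interior cycles is algebraic.

The torus $T$ acts transitively on the open torus of $(\Pp^1)^j$. The stabilizer $\{\pm1\}^j$ acts on the fiber $F$ through $\Gamma$. Intersection with this fiber is thus a bijection, with constructible graph on each Chow variety, from the $T$-invariant interior $(j+2)$-cycles on $X$ to the $\Gamma$-invariant interior $2$-cycles on $F$. On classes it is the Gysin map. By Lemma \ref{lem:count}, this map has finite fibers on the monoid of classes that occur. Lemma \ref{lem:alg}(2) shows that the series of the $\Gamma$-invariant interior $2$-cycles on $F$ is algebraic. These are exactly the pull-backs of the interior $2$-cycles on $F/\Gamma$, and pull-back identifies $H_4(F/\Gamma,\Q)$ with $H_4(F,\Q)$.
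\end{proof}

Consider the ten lines
$$
\infty,\quad \xi=0,\quad\eta=1,\quad\eta=\xi,\quad\eta=0,\quad\xi=1,\quad\eta=\xi+1,\quad\eta=2,\quad\xi=2,\quad\eta=3 .
$$
The first four are in general position, and each later one joins two intersection points of earlier ones. So this arrangement is determined, up to a unique projective transformation, by the list of its concurrent triples. Let $\ell_1,\dots,\ell_{10}$ be linear forms defining the lines, renumbered so that $\ell_1,\ell_2,\ell_3,\ell_4$ define $\xi=0$, $\xi=1$, $\eta=0$, $\eta=1$. Let $S$ be the blow-up of all the intersection points. Lemma \ref{lem:surface} applies to $S$.

\begin{proof}[Proof of transcendence when $q=-1$]
Suppose that all series of all Bott towers are algebraic. Let $B=(\Pp^1)^{46}$ have coordinates $x_{ij}=x_{ji}$, for $1\le i<j\le10$, and $x_*$. Put $y_\nu=x_\nu^2$ for each index $\nu$. Let $\Gamma\subset\{\pm1\}^{46}$ be the subgroup fixing all the monomials
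\begin{equation}\label{eq:mon}
x_{ij}x_{jk}x_{ik}\quad\text{and}\quad x_*x_{13}x_{24}.
\end{equation}
Put $W=B/\Gamma$, with open torus $T_W$. The characters of $T_W$ are generated by the $y_\nu$ and the monomials \eqref{eq:mon}. Let $F$ be the Bott tower $\Pp(\cO\oplus y_{13}^*\cO(1))$ over $B$. Then $F/\Gamma$ is the bundle $\Pp(\cO\oplus y_{13}^*\cO(1))$ over $W$.

For each vector of signs $\varepsilon\in\{\pm1\}^{46}$ there is a rational map $\Pp^2\dashrightarrow T_W$ with
\begin{equation}\label{eq:model}
y_{ij}=(\ell_i/\ell_j)^{\varepsilon_{ij}}\quad(i<j),\qquad y_*=(\ell_1\ell_2/\ell_3\ell_4)^{\varepsilon_*}.
\end{equation}
Indeed, after taking formal square roots, the monomials \eqref{eq:mon} have integer exponents in the $\ell_i$. The degrees $\deg(y_\nu,y_{\nu'})$ do not depend on $\varepsilon$, and $\deg(y_{13},y_{24})=1$. By Lemma \ref{lem:transfer}, $(**)$ and Lemma \ref{lem:alg}(1), the series of the irreducible interior surfaces $Y\subset F/\Gamma$ with these degrees is algebraic.

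Let $Y$ be such a surface. Choose one $y_{ij}$ for each intersection point of the arrangement, and apply Lemma \ref{lem:plane} to identify $Y$ birationally with $\Pp^2$. By Lemma \ref{lem:low} all the $y_{ij}$ are then linear. Let $D_{ij}$ be the set formed by the line of zeros and the line of poles of $y_{ij}$. Since $y_{ij}y_{jk}y_{ik}$ is a square, $D_{ik}$ is the symmetric difference of $D_{ij}$ and $D_{jk}$. So any two of these three sets share exactly one line, and no line belongs to all three. By $(*)$, the nine sets $D_{ij}$ with fixed $i$ have a common line $\ell'_i$. These lines are distinct, so $D_{ij}=\{\ell_i',\ell'_j\}$.

The lines $\ell'_i,\ell_j',\ell_k'$ are concurrent exactly when $\deg(y_{ij},y_{ik})=0$. There is therefore a unique identification of $Y$ with $\Pp^2$ for which $\ell'_i=\{\ell_i=0\}$ for all $i$. By Lemma \ref{lem:low}, $y_*$ defines the pencil of conics through $\{0,1\}^2$. As $y_*y_{13}y_{24}$ is a square, its zeros and poles are the conics $\ell_1\ell_2$ and $\ell_3\ell_4$, in some order. So \eqref{eq:model} holds up to constant factors, for a unique $\varepsilon$. The square of any character of $T_W$ is a monomial in the $y_\nu$. Hence the map $Y\dashrightarrow T_W$ is the translate of \eqref{eq:model} by a unique element of $T_W$.

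Each of these maps extends to a morphism $S\to W$, because the $y_\nu$ are morphisms on $S$ and define a finite map from $W$ to $(\Pp^1)^{46}$. The bundle $y_{13}^*\cO(1)$ pulls back to $\cO_S(C_0)$. The surfaces $Y$ over a given map correspond to the rational sections of $\Pp(\cO_S\oplus\cO_S(C_0))$ other than the two coordinate sections. These are given by a class $L\in\Pic S$ and a pair of non-zero sections
$$s_0\in H^0(S,L),\qquad s_1\in H^0(S,L+C_0)$$
with no common component, up to a common scalar. Let $c_L$ be the value of $h$ on the space of such pairs.

The surface $Y$ meets one of the coordinate sections in the image of the divisor of $s_0$. So, given the degrees $\deg(y_\nu,y_{\nu'})$, its class is equivalent to the list of the degrees of $L$ on the fibers of the $y_\nu$. These fibers include every class $\ell-e_i$ and one class of conics, so they span $\Pic S\otimes\Q$. Up to a monomial factor and an injective change of exponents, our series is therefore
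$$2^{46}(q-1)^{46}\sum_Lc_L\,t^L .$$
Hence $\sum_{L\ne0}c_Lt^L$ is algebraic. It is supported on effective classes.

Let $E$ be as in Lemma \ref{lem:surface}(2), and put $m=C_0\cdot E$, a positive odd number. We have $h^0(E)=1$, $h^0(C_0)=2$ and $h^1(C_0)=0$. Restriction to $E$ gives $h^0(E+C_0)=m+2$. Once $s_0$ is normalized, $s_1$ ranges over the complement of $s_0H^0(C_0)$. So
$$c_E=q^{m+2}-q^2=-2 .$$
Thus $\sum_{L\ne0}c_Lt^L$ has infinitely many vertices, which contradicts Lemma \ref{lem:alg}(3). This completes the proof of Theorem \ref{thm:sharp}.
\end{proof}

\appendix
\section{Algebraic series}\label{app}

Let $\Lambda$ be a lattice. Call a submonoid $M\subset\Lambda$ \emph{graded} if there is a linear function $\Lambda\to\Z$ which is non-negative and has finite fibers on $M$. The complex series supported on finitely many translates of $M$ form a ring containing $\C[\Lambda]$. It is a domain, as one sees from the terms of lowest degree. A series is \emph{rational} if it lies in the fraction field of $\C[\Lambda]$, \emph{algebraic} if it is algebraic over that field, and \emph{transcendental} otherwise. Sums, products and quotients of algebraic series are algebraic.

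A \emph{vertex} of a series is a point of its support which is the unique minimum on the support of some real linear function. Part (3) below is a version of the criteria in \cite{KKT,CEY}.

\begin{lemma}\label{lem:alg}
Let $f$ be a series supported on a graded monoid $M\subset\Lambda$.
\begin{enumerate}
\item Let $\delta:\Lambda\to\Z$ be linear and non-negative on $M$. If $f$ is algebraic, so are its $\delta$-homogeneous parts.
\item Let $\phi:\Lambda\to\Lambda'$ be a homomorphism of lattices which has finite fibers on $M$, with $\phi(M)$ graded. If $f$ is algebraic, so is $\phi_\sharp f$. The converse holds if $\phi$ is injective.
\item If $f$ is algebraic, it has finitely many vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f$ algebraic, fix a non-trivial relation $\sum a_if^i=0$ with $a_i\in\C[\Lambda]$.

(1) The terms of lowest $\delta$-degree give a non-trivial relation for the lowest part of $f$. Subtract this part and repeat.

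(2) Suppose that $\phi$ is injective. A relation for $f$ gives one for $\phi_\sharp f$. A relation for $\phi_\sharp f$ splits according to the cosets of $\phi(\Lambda)$, and a non-trivial summand gives a relation for $f$. For general $\phi$, we may now assume that $\phi$ is onto, and by induction that its kernel is $\Z\kappa$. Divide the $a_i$ by the largest power of $1-t^\kappa$ that divides them all. The relation persists, and it remains non-trivial after applying $\phi_\sharp$.

(3) Let $\alpha$ be a vertex, with linear function $\lambda$. Then $i\alpha$ is the unique minimum of $\lambda$ on the support of $f^i$. The terms of the products $a_if^i$ on which $\lambda$ is smallest must cancel. So $m_i+i\alpha=m_j+j\alpha$ for some $i\ne j$ and some exponents $m_i,m_j$ occurring in $a_i,a_j$. This leaves finitely many possibilities for $\alpha$.
\end{proof}

\end{document}
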